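\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{con}[thm]{Conjecture}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Out}{\operatorname{Out}}
\let\leq=\leqslant
\let\geq=\geqslant

\title[Primitive elements of bounded order]{Secretive $p$-groups\\ and primitive elements of bounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-group, free group, primitive element, transvection, homology of covers}
\subjclass[2020]{Primary 20F28, Secondary 20D15, 20E05, 57M10}

\begin{document}

\begin{abstract}
For every prime $p$ and every $n\geq2$, the free group $F_n$ has a finite quotient $F_n/R$ of exponent $p^3$ such that $H_1(R;\QQ)$ is not spanned by powers of primitive elements. In earlier examples the exponent grew with $n$. It follows that $\Out(F_n)$ modulo the eighth powers of transvections has infinitely many finite quotients for every $n\geq 2$. Together with a known result on Burnside groups of odd exponent, this proves a conjecture of J.~Malestein and A.~Putman.
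\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group with basis $x_1,\dots,x_n$, where $n\geq2$ throughout. An element of $F_n$ is \emph{primitive} if it belongs to some basis. A \emph{transvection} is an automorphism that replaces one element $x$ of a basis by $yx$, where $y$ is another element of that basis, and fixes the remaining elements. Let $T_{n,k}$ be the normal subgroup of $\Out(F_n)$ generated by the $k$-th powers of transvections. Malestein and Putman \cite[Theorem~E]{mp} found elements of infinite order in $\Out(F_n)/T_{n,k}$ for a set of values of $k$ that depends on $n$. They conjectured that this dependence can be removed.

\begin{con}\label{conj}
There is a number $m$ such that $\Out(F_n)/T_{n,k}$ has an element of infinite order for all $n\geq2$ and all $k\geq m$.
\end{con}

Their proof rests on certain finite quotients of $F_n$. For a prime $p$, an element of $F_n$ is \emph{$p$-primitive} if it lies outside $F_n^p[F_n,F_n]$; every primitive element has this property. We call a finite quotient $F_n/R$ \emph{$p$-deficient} if $H_1(R;\QQ)$ is not spanned by the classes of those powers of $p$-primitive elements that lie in $R$. Such quotients exist by \cite[Theorem~D]{mp}, but the orders of the primitive elements in these examples increase with $n$. The remark in which Conjecture~\ref{conj} is stated identifies this as the obstacle and raises the following problem.

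\begin{que}\label{que}
Is there an integer $k$ such that every $F_n$ has a finite quotient, $p$-deficient for some $p$, in which all primitive elements have order dividing $k$? Does every sufficiently large $k$ have this property?
\end{que}

Our main theorem answers the first part affirmatively and the second negatively.

\begin{thm}\label{t-a}
Let $p$ be a prime and let $n\geq2$.
\begin{itemize}
\item[\rm(a)] The group $F_n$ has a $p$-deficient quotient of exponent $p^3$.
\item[\rm(b)] If all primitive elements have order dividing $k$ in a $p$-deficient quotient of $F_n$, then $p^2$ divides $k$. If in addition $n\geq3$, then $k\neq4$.
\end{itemize}
\end{thm}

Thus every multiple of the cube of a prime has the property in Question~\ref{que}, no square-free number has it, and the least number that has it is $8$. We do not decide the cube-free numbers $k>4$ that are not square-free.

The same groups give a stronger conclusion than Conjecture~\ref{conj} asks for, already when $k=8$.

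\begin{thm}\label{t-b}
Let $k$ be divisible by the cube of a prime. Then for every $n\geq2$ the group $\Out(F_n)/T_{n,k}$ has an element whose images in finite quotients have arbitrarily large orders.
\end{thm}

Large odd exponents are covered by a theorem of R.~Coulon and A.~Hilion \cite{ch}, and the two results together reach all large $k$.

\begin{cor}\label{c-conj}
Conjecture~\ref{conj} is true.
\end{cor}

K.~Bou-Rabee and W.~P.~Hooper \cite{bh} asked when a residually finite quotient of $F_n$ must be finite if all primitive elements have order dividing $k$. For $k=8$ the answer is negative in every rank.

\begin{cor}\label{c-tors}
For every prime $p$ and every $n\geq 2$, the group $F_n$ has an infinite virtually abelian quotient in which all primitive elements have order $p^3$. It also has a residually finite quotient that is not virtually soluble, in which all primitive elements have order dividing $32$.
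\end{cor}

There is a similar result for closed surfaces, with an exponent independent of the genus.

\begin{thm}\label{t-c}
Let $p$ be a prime. Every closed orientable surface of genus at least $2$ has a finite regular unbranched cover whose rational homology is not spanned by the components of preimages of simple closed curves, and whose deck group has exponent dividing $p^4$ if $p$ is odd and $64$ if $p=2$.
\end{thm}

Our method comes from the paper \cite{kmz} of E.~I.~Khukhro, A.~Moret\'o and M.~Zarrin on average element orders. They extend a secretive $p$-group by a homocyclic group of arbitrarily large exponent in such a way that the elements outside a small subgroup keep their orders. We apply this to the images of primitive elements, for which we need secretive groups of fixed exponent and arbitrary rank.

Section~2 describes the earlier work. Section~3 translates Question~\ref{que} into representation theory and proves Theorem~\ref{t-a}(b). The secretive groups are built and applied in Section~4, surfaces are treated in Section~5, and Section~6 lists what remains open.

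\section{Earlier work on Question~\ref{que}}

B.~Farb and S.~Hensel \cite{fh} asked whether the homology of a finite regular cover of a graph is always spanned by lifts of primitive loops. They related this to representations in which no primitive element fixes a non-zero vector, and gave counterexamples of rank $2$. The counterexamples of all ranks in \cite{mp} are $p$-groups whose exponent exceeds $p(p-1)(n-1)$, so a fixed $k$ serves only finitely many $n$. Malestein \cite{mal} later obtained virtual arithmetic quotients of $\Out(F_n)/T_{n,k}$, again for a set of exponents depending on $n$. For $n=2$, the quotient of $F_n$ by the $k$-th powers of primitive elements is studied in detail in \cite{bh}.

For closed surfaces, T.~Koberda and R.~Santharoubane \cite{ks} used quantum representations to obtain examples with integral coefficients. The rational case was settled by A.~Klukowski \cite{klu}, whose deck groups are $p$-groups with $p$ odd and with exponent growing with the genus.

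Another approach uses the free Burnside groups $B(n,k)$, on which $T_{n,k}$ acts trivially. M.~Bridson and K.~Vogtmann \cite{bv} showed that $\Out(F_n)/T_{n,k}$ is infinite whenever $B(n-1,k)$ is; see \cite{csw} for recent work on large exponents. It seems likely that Conjecture~\ref{conj} itself could also be derived from the theory of Burnside groups of very large even exponent \cite{iva,lys}. That route gives no information for exponents as small as $8$. Nor can the action on finite groups of exponent $k$ prove Theorem~\ref{t-b}, since by the solution of the restricted Burnside problem \cite{zel} only finitely many of them are $n$-generated.

\section{Fixed-point-free elements and small exponents}

All modules are finite-dimensional left modules. An element $g$ is \emph{fixed-point-free} on a module $V$ if it fixes no non-zero vector. If such an element satisfies $g^m=1$, then
\begin{equation}\label{e-norm}
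1+g+\dots+g^{m-1}=0\qquad\text{on }V,
\end{equation}
because $g$ fixes every vector in the image of this operator. Part (a) of the next lemma is the criterion used in \cite{fh,mp,klu}.

\begin{lem}\label{l-crit}
Let $\Gamma$ be either $F_n$ or the fundamental group of a closed orientable surface of genus at least $2$, and let $G=\Gamma/R$ be finite.
\begin{itemize}
\item[\rm(a)] If all elements of a set $\mathcal O\subseteq\Gamma$ are fixed-point-free on a $\CC G$-module $V\neq0$, then the powers of elements of $\mathcal O$ lying in $R$ do not span $H_1(R;\QQ)$.
\item[\rm(b)] If $\Gamma=F_n$ and $G$ is $p$-deficient, then there is a $\CC G$-module $V\neq0$ on which all $p$-primitive elements are fixed-point-free.
\end{itemize}
\end{lem}

\begin{proof}
(a) The group $\Gamma$ has a presentation with at least two more generators than relators. Hence the cocycles $\Gamma\to V$ form a space of dimension at least $2\dim V$, and some cocycle $\delta$ is not a coboundary. Its restriction to $R$ is a homomorphism. This restriction is non-zero, since otherwise $\delta$ would come from the finite group $G$, and $H^1(G;V)=0$. So $\delta$ induces a non-zero $\QQ$-linear map $H_1(R;\QQ)\to V$. If $x\in\mathcal O$ and $x^m\in R$ with $m\geq1$, then $\delta(x^m)=(1+x+\dots+x^{m-1})\delta(x)=0$ by \eqref{e-norm}.

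(b) Let $V\neq0$ be the quotient of $H_1(R;\CC)$ by the span of the powers of $p$-primitive elements; this span is $G$-invariant. Let $\mu\colon R\to V$ be the natural map and put $m=|G|$. If $x$ is $p$-primitive and $r\in R$, then $r^px$ is $p$-primitive too, and
$$
(r^px)^m=r^p\cdot xr^px^{-1}\cdots x^{m-1}r^px^{1-m}\cdot x^m.
$$
Applying $\mu$ gives $p(1+x+\dots+x^{m-1})\mu(r)=0$. As $\mu(R)$ spans $V$, the operator $1+x+\dots+x^{m-1}$ is zero. It multiplies any fixed vector of $x$ by $m$, so $x$ is fixed-point-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-a}(b)]
Take $V$ from Lemma~\ref{l-crit}(b) and let $G$ now denote the image of $F_n$ in $GL(V)$. We keep the same names for the images of elements. No $p$-primitive element acts trivially, so $G$ has a normal subgroup $K$ such that $G/K$ is elementary abelian of order $p^n$ and every element of $G\setminus K$ is fixed-point-free.

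Suppose that $p^2$ does not divide $k$. The $p$-part $x$ of $x_1$ lies outside $K$ and has order $p$. Let $S$ be a Sylow $p$-subgroup containing $x$. If $S\cap K\neq1$, choose $y$ of order $p$ in $Z(S)\cap K$. If $S\cap K=1$, then $S\cong G/K$, and we choose $y\in S\setminus\langle x\rangle$. In both cases $y$ has order $p$, commutes with $x$, and $xy^j\notin K$ for all $j$. There is a common eigenvector of $x$ and $y$ on which $y$ acts by a primitive $p$-th root of unity. Some $xy^j$ fixes this vector, which is a contradiction.

Now suppose that $k=4$ and $n\geq3$. Let $\chi$ be the character of $V$ and put $H=\langle x_2,\dots,x_n\rangle\leq G$. Since $H$ fixes no non-zero vector, $\sum_{h\in H}h=0$ on $V$, and therefore $\sum_{h\in H}\chi(x_1h)=0$. Each $x_1h$ is the image of a primitive element, so its eigenvalues lie in $\{-1,i,-i\}$. Thus the real part of $\chi(x_1h)$ is minus the multiplicity of the eigenvalue $-1$. All these multiplicities must vanish, and in particular $x_1^2=-1$. The argument applies to any basis, so every primitive element has square $-1$. From $x_1^2=x_2^2=(x_1x_2)^2=-1$ we see that $x_1$ and $x_2$ anticommute, and so do $x_1$ and $x_3$. Then $(x_1x_2x_3)^2=x_1^2(x_2x_3)^2=1$, although $x_1x_2x_3$ is primitive.
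\end{proof}

\section{Secretive $p$-groups and the examples}

Everything else depends on the following groups.

\begin{lem}\label{l-sec}
For every prime $p$ and every $n$ there is a finite $p$-group $P$ with a central subgroup $\langle z\rangle$ of order $p$ such that
\begin{itemize}
\item[\rm(a)] $|P/\Phi(P)|=p^n$;
\item[\rm(b)] $g^{p^2}=1$ for all $g\in\Phi(P)$;
\item[\rm(c)] $g^{p^2}$ is a generator of $\langle z\rangle$ for all $g\in P\setminus\Phi(P)$.
\end{itemize}
\end{lem}

The secretive $p$-groups of G.~E.~Wall \cite{wal} have a property like (c), but those of exponent $p^m$ have rank at most $p^{m-1}$. The groups in \cite{mp} and \cite{klu} are of a similar kind. In these constructions a power map is given by a homogeneous polynomial on the Frattini quotient. This polynomial must have no non-trivial zero, so by the Chevalley--Warning theorem its degree grows with the rank.

We start from one small group of this kind and apply a transfer in a wreath product. The transfer multiplies the power map by the characteristic function of a subspace. This raises the degree as much as we like while the exponent stays the same. Central products of many copies of one group, permuted by an elementary abelian group, have long been used to construct varieties with no finite basis of laws; see \cite{vl,bry}.

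Let $C=\FF_p^{\,p}$ with coordinatewise operations, and let $\sigma$ be the cyclic shift of coordinates. Consider the $\FF_p$-algebra
$$
B=C\oplus Ct\oplus\dots\oplus Ct^p,\qquad tc=\sigma(c)t\ \ (c\in C),\qquad t^{p+1}=0.
$$
Extend $\sigma$ to an automorphism of $B$ of order $p$ by putting $\sigma(t)=t$. Then $M=1+Bt$ and $D=M\rtimes\langle\sigma\rangle$ are finite $p$-groups. The element $z=1+t^p$ generates a central subgroup $Z$ of $D$ of order $p$.

For $m=1+ct+\cdots\in M$, let $\lambda(m)$ be the sum of the coordinates of $c$ and let $\nu(m)$ be their product. The map $m\mapsto c$ is a homomorphism to the additive group of $C$, so $\lambda\colon M\to\FF_p$ is a $\sigma$-invariant homomorphism. In characteristic $p$ we have
\begin{equation}\label{e-p}
m^p=1+(ct)^p=1+c\,\sigma(c)\cdots\sigma^{p-1}(c)\,t^p=z^{\nu(m)}.
\end{equation}
Let $j\in\FF_p$ be non-zero. The element $(m\sigma^j)^p$ is the product of the $p$ images of $m$ under $\langle\sigma\rangle$, in some order. Every coordinate of its coefficient of $t$ is therefore $\lambda(m)$. Since $\lambda(m)^p=\lambda(m)$, equation \eqref{e-p} gives
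\begin{equation}\label{e-pp}
(m\sigma^j)^{p^2}=z^{\lambda(m)}\quad(j\neq0),\qquad\qquad m^{p^2}=1.
\end{equation}

For an elementary abelian $p$-group $E$, written additively, put
$$
W(E)=M^E\rtimes(\langle\sigma\rangle\times E).
$$
Here $\sigma$ acts on all coordinates of $M^E$ at once, and $E$ permutes the coordinates by translation. For $w=(m_h)_{h\in E}\,\sigma^je$ put $\Lambda(w)=\sum_h\lambda(m_h)$. Then $w\mapsto(\Lambda(w),j,e)$ is a homomorphism $W(E)\to\FF_p\times\FF_p\times E$ that is trivial on the normal subgroup $Z^E$. Let $\tau\colon Z^E\to Z$ be the product of the coordinates. This homomorphism is invariant under conjugation by $W(E)$.

\begin{lem}\label{l-wr}
For $w$ as above, $w^{p^2}\in Z^E$ and
$$
\tau(w^{p^2})=\begin{cases}z^{\Lambda(w)}&\text{if $e=0$ and $j\neq0$,}\\ 1&\text{otherwise.}\end{cases}
$$
\end{lem}

\begin{proof}
If $e=0$, apply \eqref{e-pp} in each coordinate. Suppose that $e\neq0$. Since $\langle\sigma\rangle\times E$ has exponent $p$, we have $w^p\in M^E$, and so $w^{p^2}\in Z^E$ by \eqref{e-p}. The element $w$ acts on $Z^E$ as translation by $e$, and it commutes with $w^{p^2}$. Hence the coordinates of $w^{p^2}$ are constant on the cosets of $\langle e\rangle$. Each coset has $p$ elements and contributes $1$ to the product.
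\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-sec}]
For $1\leq i\leq n$, let $E_i$ be elementary abelian with basis $e_{i+1},\dots,e_n$, and let $\tau_i$ be the corresponding map $\tau$. Choose $b_i\in M^{E_i}$ with $\Lambda(b_i)=1$. Define $\theta_i\colon F_n\to W(E_i)$ by
$$
x_l\mapsto1\quad(l<i),\qquad x_i\mapsto b_i\sigma,\qquad x_l\mapsto e_l\quad(l>i).
$$
Let $g\in F_n$ have exponent sums $a_1,\dots,a_n$ modulo $p$. The triple $(\Lambda,j,e)$ of $\theta_i(g)$ is $(a_i,\,a_i,\,\sum_{l>i}a_le_l)$. By Lemma~\ref{l-wr},
\begin{equation}\label{e-last}
\tau_i\bigl(\theta_i(g)^{p^2}\bigr)=\begin{cases}z^{a_i}&\text{if $a_{i+1}=\dots=a_n=0$,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}

Put $W=\prod_iW(E_i)$ and $Y=\prod_iZ^{E_i}$. Let $N$ be the kernel of the homomorphism $Y\to Z$ given by the product of the $\tau_i$. This homomorphism is $W$-invariant, so $N$ is normal in $W$, and $Y/N$ is a central subgroup of $W/N$ that we identify with $Z$. Let $P$ be the image of $F_n$ in $W/N$ under $(\theta_1,\dots,\theta_n)$.

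The exponents of $\sigma$ in the $n$ factors define a homomorphism $P\to\FF_p^{\,n}$ that sends the image of $g$ to $(a_1,\dots,a_n)$. Since $P$ is generated by $n$ elements, its kernel is $\Phi(P)$. By \eqref{e-last}, the image of $g^{p^2}$ is trivial if all the $a_i$ are zero. Otherwise it is $z^a$, where $a$ is the last non-zero term of $a_1,\dots,a_n$. This proves (a), (b) and (c).
\end{proof}

We regard $P$ as a quotient of $F_n$, so that the $p$-primitive elements are exactly those mapped outside $\Phi(P)$. Fix an irreducible $\CC P$-module $V$ on which $z$ acts non-trivially. Then $z$ acts as a scalar, and by Lemma~\ref{l-sec}(c) every element of $P\setminus\Phi(P)$ is fixed-point-free on $V$.

\begin{proof}[Proof of Theorem~\ref{t-a}(a)]
The group $P$ has exponent $p^3$, and it is $p$-deficient by Lemma~\ref{l-crit}(a).
\end{proof}

The next step follows \cite[Lemma~4.2]{kmz}; affine representations of this type also appear in \cite{mp}. Take a non-zero $v\in V$ and let $A$ be the additive group generated by its $P$-orbit. This is a free abelian group of finite rank. For $s\geq1$ put $U_s=A/p^sA$. Define $\theta\colon F_n\to A\rtimes P$ by
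$$
\theta(x_2)=(v,x_2),\qquad\theta(x_i)=(0,x_i)\quad(i\neq2),
$$
and let $\theta^{(s)}\colon F_n\to U_s\rtimes P$ be its reduction modulo $p^s$.

\begin{lem}\label{l-lat}
\begin{itemize}
\item[\rm(a)] The image of every primitive element under $\theta$, or under $\theta^{(s)}$, has order $p^3$.
\item[\rm(b)] There is $r\in\langle x_1,x_2\rangle$ such that $\theta(r)=(b,1)$ with $b\neq0$.
\item[\rm(c)] The order of the centralizer of $\theta^{(s)}(x_1)$ in $U_s\rtimes P$ is at most a constant $\kappa$ that does not depend on $s$.
\end{itemize}
\end{lem}

\begin{proof}
(a) An element $g\in P\setminus\Phi(P)$ has order $p^3$. For $u$ in $A$ or in $U_s$, equation \eqref{e-norm} gives
$$
(u,g)^{p^3}=\bigl((1+g+\dots+g^{p^3-1})u,\,1\bigr)=(0,1).
$$

(b) Let $A\rtimes P$ act on $V$ by affine maps. The only fixed point of $\theta(x_1)$ is $0$, and $\theta(x_2)$ moves it. A finite group of affine maps fixes the barycentre of any orbit, so $\theta(\langle x_1,x_2\rangle)$ is infinite. As $P$ is finite, this group meets $A$ non-trivially.

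(c) If $(u,g)$ commutes with $(0,x_1)$, then $x_1u=u$, and hence $p^3u=0$ by \eqref{e-norm}. We can take $\kappa=|P|\,|A/p^3A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-b}]
If $k'$ divides $k$, then $T_{n,k}\leq T_{n,k'}$. So we may assume that $k=p^3$.

Suppose first that $n\geq3$. Consider the homomorphisms $F_n\to U_s\rtimes P$ that send all primitive elements to elements of order dividing $k$, and let $X_s$ be the finite set of their conjugacy classes. The group $\Out(F_n)$ acts on $X_s$ by composition. The $k$-th power of a transvection replaces $x$ by $y^kx$ with $y$ primitive, so $T_{n,k}$ acts trivially. By Lemma~\ref{l-lat}(a), the class of $\theta^{(s)}$ belongs to $X_s$.

Take $r$ and $b$ from Lemma~\ref{l-lat}(b). Let $\varphi$ be the automorphism that replaces $x_3$ by $rx_3$ and fixes the other $x_i$. Let $d_s$ be the order of the image of $b$ in $U_s$; then $d_s\to\infty$. The homomorphisms $\theta^{(s)}\varphi^j$ with $0\leq j<d_s$ are distinct, because they send $x_3$ to $(jb,x_3)$. They all agree on $x_1$, so by Lemma~\ref{l-lat}(c) at most $\kappa$ of them lie in any one conjugacy class. Hence $\varphi$ has an orbit of length at least $d_s/\kappa$ on $X_s$, and its order in these finite permutation groups is unbounded.

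If $n=2$, then $\Out(F_2)=GL_2(\ZZ)$ and the transvections are conjugate to an elementary matrix. In the triangle reflection group $PGL_2(\ZZ)$ of type $(2,3,\infty)$, this matrix is the product of two of the generating reflections. So $\Out(F_2)/T_{2,k}$ maps onto the triangle reflection group of type $(2,3,k)$. For $k\geq8$ that group is residually finite and has an element of infinite order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-conj}]
Coulon and Hilion \cite{ch} proved that an outer automorphism of $F_r$ of exponential growth induces an element of infinite order in $\Out(B(r,k))$ for all sufficiently large odd $k$. Apply this with $r=2$ to the automorphism $\psi\colon x_1\mapsto x_1x_2$, $x_2\mapsto x_1$, and let $k_0$ be the resulting threshold. We show that $m=4k_0$ works.

Let $k\geq m$. If $8$ divides $k$, use Theorem~\ref{t-b}. Otherwise the odd part $k'$ of $k$ is at least $k_0$. Extend $\psi$ to $F_n$ by fixing $x_3,\dots,x_n$. Suppose that $\psi^j$ is trivial in $\Out(F_n)/T_{n,k}$ for some $j\geq1$. Then $\psi^j$ induces an inner automorphism of $B(n,k')$. Applying the retraction onto $B(2,k')$ that kills $x_3,\dots,x_n$, we find that $\psi^j$ induces an inner automorphism of $B(2,k')$. This contradicts the choice of $k_0$.
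\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-tors}]
By Lemma~\ref{l-lat}, the group $\theta(F_n)$ proves the first assertion. For the second, take $p=2$ and let $N_s$ be the kernel of $\theta^{(s)}$. The index of $N_s$ tends to infinity, and so does its rank. Free Burnside groups of exponent $4$ and finite rank are finite \cite{san}, and their derived lengths tend to infinity with the rank \cite{raz}. Thus the groups $F_n/N_s^4$ are finite $2$-groups of unbounded derived length, in which all primitive elements have order dividing $32$. The finite $2$-quotients of a virtually soluble group have bounded derived length, so $F_n/\bigcap_sN_s^4$ is as required.
\end{proof}

\section{Closed surfaces}

A surface group need not map onto $P$ in a way that is injective on homology modulo $p$. Instead we map a subgroup of finite index onto a free group, choosing the map by a counting argument, and then induce. The standard facts on curves and automorphisms used below can be found in \cite{fm}.

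\begin{proof}[Proof of Theorem~\ref{t-c}]
Let $\Gamma=\langle a_1,b_1,\dots,a_g,b_g\mid\prod_i[a_i,b_i]\rangle$ with $g\geq2$. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. The unitriangular group $UT_3(\ZZ/q)$ has exponent $p$ or $8$, respectively. Its standard generators $x,y$ and their commutator have order $q$. Let $K$ be the intersection of the kernels of all homomorphisms $\Gamma\to UT_3(\ZZ/q)$. Then $K$ is characteristic, and $Q=\Gamma/K$ is a finite $p$-group of exponent dividing $p$ or $8$, with $|Q|\geq q^{2g}\geq81$.

Up to automorphisms of $\Gamma$, an essential simple closed curve is represented by $a_1$ or by $[a_1,b_1]\cdots[a_h,b_h]$ with $1\leq h<g$. Send $a_1,b_g$ to $x$, send $b_1,a_g$ to $y$, and send the other generators to $1$. This homomorphism shows that the order in $Q$ of every essential simple closed curve is divisible by $q$.

The subgroup $K$ is a surface group of genus $\gamma=|Q|(g-1)+1$, and $H=H_1(K;\FF_p)$ is a symplectic space of dimension $2\gamma$. Let $u\in\Gamma$ have order $d$ in $Q$, where $q$ divides $d$. We claim that
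\begin{itemize}
\item[(i)] the class of $u^d$ in $H$ is non-zero;
\item[(ii)] the fixed space of $u$ on $H$ has dimension at most $(2\gamma+4)/3$.
\end{itemize}

Put $K'=\langle u\rangle K$, and let $\alpha\in H^1(K';\FF_p)$ be the homomorphism that is trivial on $K$ and has $\alpha(u)=1$. It spans the kernel of restriction to $K$. Restriction and corestriction are adjoint with respect to the cup product pairings, which are non-degenerate. So the image of corestriction is $\alpha^\perp$. The pairings are alternating, and hence $\alpha$ is the corestriction of some $\beta\in H^1(K;\FF_p)$. The transfer of $u$ to $K$ is the class of $u^d$, so $\beta(u^d)=\alpha(u)=1$. This proves (i).

The fixed space of $u$ has the same dimension as $H/(u-1)H$. In the exact sequence
$$
H_2(K'/K;\FF_p)\to H/(u-1)H\to H_1(K';\FF_p)\to H_1(K'/K;\FF_p)\to0,
$$
both homology groups of the cyclic group $K'/K$ are one-dimensional. Therefore
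$$
\dim H/(u-1)H\leq\dim H_1(K';\FF_p)=\frac{2\gamma-2}{d}+2.
$$
Since $d\geq3$, this proves (ii).

Let $X$ be the set of non-zero vectors of $H$ that are fixed by some element of $Q$ of order divisible by $q$. By (ii), and because $\gamma>|Q|\geq81$,
$$
|X|\leq|Q|\,p^{(2\gamma+4)/3}\leq p^\gamma.
$$
The symplectic group is transitive on non-zero vectors. So a random Lagrangian subspace contains a given non-zero vector with probability $1/(p^\gamma+1)$, and some Lagrangian subspace $L$ is disjoint from $X$.

The standard epimorphism $K\to F_\gamma$, which kills one generator of each handle, induces a map on $H$ with Lagrangian kernel. Every element of $Sp_{2\gamma}(\FF_p)$ is induced by an automorphism of $K$. Hence there is an epimorphism $\eta\colon K\to F_\gamma$ for which this kernel is $L$.

Take $P$ and $V$ from Section~4 with $n=\gamma$. Regard $V$ as a $K$-module via $\eta$, induce it to $\Gamma$, and let $R$ be the kernel of the action on the induced module. Then $R\leq K$, and $K/R$ embeds in a direct power of $P$. So the exponent of the finite group $\Gamma/R$ divides $p^4$ or $64$, respectively.

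Let $u$ represent an essential simple closed curve, and let $d$ be its order in $Q$. By (i), the class of any conjugate of $u^d$ lies in $X$, and hence outside $L$. Thus $\eta$ sends every conjugate of $u^d$ to a $p$-primitive element, which is fixed-point-free on $V$. It follows that $u^d$ is fixed-point-free on each summand of the induced module, and so $u$ is fixed-point-free on the whole module. Lemma~\ref{l-crit}(a) shows that the cover corresponding to $R$ has the required property.
\end{proof}

\section{Related questions}

Theorem~\ref{t-a} determines the best exponent of a $2$-deficient $2$-group in every rank $n\geq3$. For odd primes it leaves two possibilities.

\begin{que}
Let $p$ be odd. Does every $F_n$ have a $p$-deficient quotient of exponent $p^2$?
\end{que}

Wall's groups \cite{wal} give such quotients for $n\leq p$. Khukhro \cite{khu} constructed secretive groups of exponent $p^2$ and larger rank, under the condition that the Lie ring of the free Burnside group of exponent $p$ satisfies multilinear identities of high degree that do not follow from those of lower degree. Lemma~\ref{l-sec} needs no such condition, at the cost of one more factor $p$ in the exponent.

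Theorem~\ref{t-a}(b) shows that $p$-deficient quotients cannot extend Theorem~\ref{t-b} to prime exponents. It is possible that an analogue of the restricted Burnside theorem holds in that case.

\begin{que}
Let $p\geq5$ be a prime. Is the profinite completion of $\Out(F_n)/T_{n,p}$ finite for all sufficiently large $n$?
\end{que}

\end{document}
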